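\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\kk}{\Bbbk}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\fun}[1]{\mathsf{#1}}
\newcommand{\F}{\fun{F}}
\newcommand{\LL}{\fun{L}}
\newcommand{\RR}{\fun{R}}
\newcommand{\HH}{\fun{H}}
\newcommand{\T}{\cat{T}}
\newcommand{\PP}{\cat{P}}
\newcommand{\A}{\cat{A}}
\newcommand{\B}{\cat{B}}
\newcommand{\Ab}{\overline{\cat{A}}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ki}{\mathcal{I}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lort}[1]{{}^{\perp}#1}
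\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Does faithful imply full?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a faithful and essentially surjective exact functor between the bounded derived categories of two smooth projective varieties is an equivalence. In particular, so is every exact functor which is bijective on isomorphism classes of objects. The functor is not assumed to be of Fourier--Mukai type, and the characteristic is arbitrary. If the target variety has dimension at least two, the source can be any idempotent complete triangulated category with a strong generator, and only twisted ideal sheaves of points have to lie in the image. The source then has an orthogonal summand on which the functor is an equivalence. We end with examples showing the role of the hypotheses.
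\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field. Varieties over $\kk$ are irreducible, categories are essentially small, and categories and functors are $\kk$-linear. We write $\Db(X)$ for the bounded derived category of coherent sheaves on $X$.

A functor is an equivalence when it is full, faithful and essentially surjective. For an exact functor $\F\colon\Db(X)\to\Db(Y)$, with $X$ and $Y$ smooth projective varieties, these three conditions are not independent. Canonaco, Orlov and Stellari \cite{COS} proved that a non-zero full $\F$ is faithful, so the second condition can be omitted. See \cite{RZ} for related results on abstract triangulated categories.

Fullness is a different matter, since it asks for the existence of morphisms. The usual criteria \cite{BO,Br,BKR} require either a Fourier--Mukai kernel or bijectivity on the morphisms of a spanning class. An exact functor need not have a kernel \cite{RVN}, and the theorems which provide one \cite{Or1,CS} assume fullness or a vanishing of negative extensions. Moreover, faithfulness alone certainly does not imply fullness.

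It is instructive to see how this fails. Let $\pi\colon Y\to X$ be a finite surjective morphism of smooth projective varieties, of degree $d>1$ invertible in $\kk$. Then $\pi^*$ is faithful and not full, and its image may contain every line bundle on $Y$. However, the locus where an object $\pi^*E$ is not a vector bundle is a union of fibres of $\pi$. So, if $\dim Y\geq2$, the ideal sheaf of a general point is not in the image. Here the missing morphisms are detected by missing objects, and one is led to ask:

\medskip
\centerline{\sf Is a faithful exact functor full as soon as it reaches all objects?}
\medskip

Our main result, proved in Section \ref{sec:cat}, gives a positive answer in a stronger form. The ideal sheaves of the example are the only objects one has to test, and the source need not be geometric or have an enhancement.

\begin{thm}\label{thm:cat}
Let $Y$ be a smooth projective variety of dimension at least $2$ with an ample line bundle $\ko(1)$. Let $\T$ be an idempotent complete triangulated category with a strong generator, and let
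\[
\F\colon\T\longrightarrow\Db(Y)
\]
be a faithful exact functor. Assume that, for every non-empty finite set $Z$ of closed points of $Y$, the sheaf $\ki_Z(m)$ is in the essential image of $\F$ for all $m\gg0$. Then there is an orthogonal decomposition
\[
\T=\PP\oplus\lort{\PP}
\]
such that $\F|_{\PP}\colon\PP\to\Db(Y)$ is an equivalence. In particular, if $\T$ is indecomposable, then $\F$ is an equivalence.
\end{thm}

As in \cite{COS}, an orthogonal decomposition consists of two full triangulated subcategories with no non-zero morphisms in either direction, such that every object is a direct sum of an object from each. Theorem \ref{thm:cat} is the counterpart, for faithful functors, of the decomposition obtained for full ones in \cite[Thm.\ 1.1]{COS}. When the source is geometric there is no restriction on the dimension, as we show in Section \ref{sec:geo}.

\begin{thm}\label{thm:geo}
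Let $X$ and $Y$ be smooth projective varieties and let
\[
\F\colon\Db(X)\longrightarrow\Db(Y)
\]
be an essentially surjective exact functor. The following are equivalent:
\begin{enumerate}
\item $\F$ is an equivalence;
\item $\F$ is full;
\item $\F$ is faithful;
\item $\F(A)\iso\F(A')$ implies $A\iso A'$.
\end{enumerate}
\end{thm}

Thus whether an exact functor between such categories is an equivalence depends only on the map of sets which it induces on isomorphism classes. By \cite{Or1}, a functor as in the theorem is a posteriori of Fourier--Mukai type. The equivalence of (1) and (2) comes from \cite{COS}; what we add is that (3) and (4) suffice. A well-known precedent for deducing fullness from faithfulness, by other methods, is Freyd's theorem on stable homotopy groups of finite spectra \cite{Fr}.

The proof of Theorem \ref{thm:cat} recovers enough of the example $\pi^*$ from an abstract functor. We localize the abelian envelope of $\T$ at the generic point of $Y$. A preimage of a sheaf of rank one becomes a simple object, whose endomorphisms form a subfield of $\kk(Y)$. This field plays the role of $\kk(X)$, and ideal sheaves of general points force it to be all of $\kk(Y)$. An asymptotic dimension count then allows us to lift morphisms between sheaves whose preimages give the same simple object. This count is in the spirit of the additive functions of \cite{CB} and the rank functions of \cite{CL}. Finally, a colouring argument produces enough sheaves with this property to apply a criterion proved in Section \ref{sec:gen}.

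Section \ref{sec:counter} contains counterexamples to some possible strengthenings. One question is not settled here: whether every essentially surjective exact endofunctor of $\Db(X)$ is an equivalence. By passing to an adjoint, this would imply the conjecture of Canonaco and Stellari on fully faithful endofunctors \cite[Sect.\ 6]{CS2}.

\section{A general criterion}\label{sec:gen}

In this section and the next, $Y$ is a smooth projective variety of dimension $n\geq1$ with an ample line bundle $\ko(1)$. We let $\T$ be an idempotent complete triangulated category with a strong generator, and $\F\colon\T\to\Db(Y)$ a faithful exact functor. We put $\Hom^*(A,A')=\bigoplus_i\Hom(A,A'[i])$.

Since $\F$ is faithful, the spaces $\Hom^*(A,A')$ in $\T$ have finite dimension. Hence $\T$ is a Krull--Schmidt category. By \cite[Thm.\ 1.3]{BB}, applied to $\T$ and to its opposite, every cohomological functor on $\T$, of either variance, whose values have finite total dimension is representable. The same holds for $\Db(Y)$. Consequently $\T$ has a Serre functor $\fun{S}_\T$, and $\F$ has a left adjoint $\LL$ and a right adjoint $\RR$, both exact. If $\fun{S}_Y$ is the Serre functor of $\Db(Y)$, adjunction and duality give
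\begin{equation}\label{eq:serre}
\RR\circ\fun{S}_Y\iso\fun{S}_\T\circ\LL.
\end{equation}

The following observation is standard (compare \cite{Ba}).

\begin{lem}\label{lem:split}
For every $A\in\T$, the counit $\LL\F(A)\to A$ is a split epimorphism and the unit $A\to\RR\F(A)$ is a split monomorphism.
\end{lem}

\begin{proof}
Let $c\colon A\to C$ be the map to the cone of the counit. The image of the counit under $\F$ has a section, so $\F(c)=0$. Thus $c=0$ and the counit splits. The statement on the unit is dual.
\end{proof}

\begin{definition}
A \emph{lift} of $B\in\Db(Y)$ is an object $A\in\T$ with a chosen isomorphism $\F(A)\iso B$. We use this isomorphism as an identification.
\end{definition}

The next proposition reduces our problem to lifting maps of line bundles. Its first part is a variant of the technique of ample sequences \cite{Or1}. The use of Serre functors to obtain a decomposition follows \cite{BKR}.

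\begin{prop}\label{prop:crit}
Let $M$ be an infinite set of positive integers, and let $A_m$ be a lift of $\ko(m)$ for each $m\in M$. Assume that
\[
\F\colon\Hom(A_m,A_{m'})\longrightarrow\Hom(\ko(m),\ko(m'))
\]
is surjective for all $m,m'\in M$. Let $\PP$ be the thick subcategory generated by the $A_m$. Then $\F|_\PP$ is an equivalence, and $\T=\PP\oplus\lort\PP$ is an orthogonal decomposition.
\end{prop}

\begin{proof}
Call a pair $(E,E')$ of objects of $\T$ \emph{good} if $\F$ is bijective on $\Hom^*(E,E')$. When one object is fixed, this condition on the other defines a thick subcategory. By the hypothesis, faithfulness and Serre vanishing, $(A_m,A_{m'})$ is good for $m'\gg m$. Therefore
\begin{equation}\label{eq:good}
\text{for each $E\in\PP$, the pair $(E,A_{m'})$ is good for all large $m'\in M$.}
\end{equation}

Fix an integer $r$ and let $\PP_r$ be the thick subcategory generated by the $A_{m'}$ with $m'\geq r$. We claim that $\PP_r=\PP$. Let $m\in M$ and put $C_0=A_m$. Suppose that $C_j\in\PP$ has been constructed and that $V_j=\F(C_j)$ is a vector bundle. For large $m'\in M$, which we take at least $r$, there is an embedding $V_j\to\ko(m')^{\oplus a}$ with locally free cokernel. By \eqref{eq:good}, we may assume that it comes from a morphism $C_j\to A_{m'}^{\oplus a}$. Let $C_{j+1}$ be the cone of this morphism.

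Each connecting map $C_{j+1}[-1]\to C_j$ has its cone in $\PP_r$. Hence so does the composition
\[
c\colon C_{n+1}[-n-1]\longrightarrow C_0.
\]
But $\F(c)\in\Ext^{n+1}(V_{n+1},V_0)=0$, so $c=0$. Thus $A_m$ is a direct summand of the cone of $c$, and the claim follows.

The claim and \eqref{eq:good} show that $\F|_\PP$ is fully faithful. As $\PP$ is idempotent complete, its essential image is thick. The same construction, carried out in $\Db(Y)$ from an arbitrary vector bundle $V_0$, shows that the $\ko(m)$ with $m\in M$ generate $\Db(Y)$ as a thick subcategory. So $\F|_\PP$ is an equivalence.

Next we prove that $\fun{S}_\T(\PP)\subseteq\PP$. Let $P\in\PP$ be indecomposable, and choose $P'\in\PP$ with $\F(P')\iso\fun{S}_Y\F(P)$. By Lemma \ref{lem:split},
\[
\LL\F(P)\iso P\oplus N,\qquad \RR\F(P')\iso P'\oplus N'.
\]
Since $\F|_\PP$ is fully faithful, the unit $P'\to\RR\F(P')$ induces a bijection on morphisms from any object of $\PP$. Hence $\Hom(\PP,N')=0$. Now \eqref{eq:serre} gives
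\[
\fun{S}_\T(P)\oplus\fun{S}_\T(N)\iso P'\oplus N'.
\]
The object $\fun{S}_\T(P)$ is indecomposable and receives a non-zero morphism from $P$, so it is not a summand of $N'$. By the Krull--Schmidt property it is a summand of $P'$, and thus lies in $\PP$.

Serre duality now yields $\Hom(\PP,\lort\PP)=0$. For $E\in\T$, the functor $\Hom(E,-)$ on $\PP\iso\Db(Y)$ is representable. So there is a distinguished triangle $E'\to E\to P$ with $E'\in\lort\PP$ and $P\in\PP$. Its connecting morphism vanishes, whence $E\iso E'\oplus P$.
\end{proof}

\section{The categorical case}\label{sec:cat}

We keep the setting of Section \ref{sec:gen} and assume $n\geq2$. Let $\eta$ be the generic point of $Y$ and let $K=\kk(Y)$. Choose a divisor $D$ with $\ko(1)=\ko(D)$. Then every $\ki_Z(m)$ is a subsheaf of the constant sheaf $K$.

\subsection{Localizing at the generic point}

We recall the abelian envelope of a triangulated category (see \cite{Fr} and \cite[Ch.\ 5]{Ne}). It is the abelian category of finitely presented contravariant additive functors, and it contains the given category through the Yoneda embedding. We need the following facts.
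\begin{itemize}
\item Representable objects are projective and injective. Every object is the image, and also the cokernel, of a morphism between representable objects.
\item A homological functor to an abelian category extends to an exact functor on the envelope.
\item Exact functors between triangulated categories extend to exact functors between their envelopes, and adjunctions extend with them.
\end{itemize}

Let $\A$ and $\B$ be the envelopes of $\T$ and $\Db(Y)$. We keep the names $\F\colon\A\to\B$ and $\LL\colon\B\to\A$ for the extensions. The functor $\F$ sends the image of a morphism $f$ of $\T$ to the image of $\F(f)$. So it kills no non-zero object of $\A$ and, being exact, it is faithful on $\A$.

The homological functor $E\mapsto\kh^0(E)_\eta$ extends to an exact functor $\gamma$ from $\B$ to finite dimensional $K$-vector spaces. We say that $P\in\B$ is \emph{negligible} if $\gamma(P)=0$. Put $\HH=\gamma\circ\F$ and consider the Serre quotient
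\[
\Ab=\A/\ker\HH.
\]
The functor $\HH$ is exact and faithful on $\Ab$. In particular, every object of $\Ab$ has finite length.

Suppose that $\dim_K\HH(Q)=1$. Then $Q$ is simple in $\Ab$, and $\HH$ identifies the division algebra $\End_{\Ab}(Q)$ with a field
\[
\kk\subseteq K_Q\subseteq K.
\]
This applies to every lift of a sheaf $\ki_Z(m)$.

\begin{definition}
The \emph{type} of a lift of $\ki_Z(m)$ is its isomorphism class in $\Ab$. Here $Z$ is a finite, possibly empty, set of closed points.
\end{definition}

Let $G=\LL(\ko_Y)$. Choose a set $\Sigma$ of representatives for the isomorphism classes of quotients $Q$ of $G$ in $\Ab$ with $\dim_K\HH(Q)=1$. It is finite, because $G$ has finite length. The unit $\ko_Y\to\F(G)$ defines an element $u\in\HH(G)$. If $A$ is a lift of $B=\ki_Z(m)$, a section $s\in H^0(Y,B)$ corresponds by adjunction to a morphism
\begin{equation}\label{eq:fs}
f_s\colon G\longrightarrow A\qquad\text{with}\qquad\HH(f_s)(u)=s.
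\end{equation}
If $s\neq0$, then $f_s$ is an epimorphism in $\Ab$. So the type of $A$ belongs to $\Sigma$ whenever $B$ has a non-zero section.

\subsection{The field attached to a type}

We first isolate the geometric input. It is the only place where $n\geq2$ is used.

\begin{lem}\label{lem:ideal}
Let $U\subseteq Y$ be a dense open subset and let $\pi\colon U\to V$ be a flat morphism to a smooth variety. Let $Z\subset U$ be a non-empty finite reduced subscheme which contains no non-empty scheme-theoretic fibre of $\pi$. Then, for every $\psi\in K^*$, the fractional ideal $\psi\ki_Z$ of $U$ is not generated by elements of $\kk(V)$.
\end{lem}

\begin{proof}
Assume the contrary. Finitely many of these elements suffice, and they generate a fractional ideal $\mathfrak a$ on $V$. As $V$ is smooth, we can write $\mathfrak a=\mathfrak l\,\mathfrak b$, where $\mathfrak l$ is invertible and $\mathfrak b\subseteq\ko_V$ defines a possibly empty subscheme $W$ of codimension at least $2$. Then
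\[
\psi\ki_Z=(\mathfrak l\,\ko_U)\cdot(\mathfrak b\,\ko_U).
\]
Both $Z$ and, by flatness, $\pi^{-1}(W)$ have codimension at least $2$. Taking double duals gives $\psi\ko_U=\mathfrak l\,\ko_U$, and hence $\ki_Z=\mathfrak b\,\ko_U$. So $Z=\pi^{-1}(W)$ contains the fibre through each of its points, a contradiction.
\end{proof}

\begin{prop}\label{prop:field}
There is an infinite sequence $y_1,y_2,\ldots$ of distinct closed points of $Y$ with the following property. Let $Z$ be a non-empty finite set of these points, and assume that $\ki_Z(m)$ is globally generated. If it has a lift of type $Q$, then $K_Q=K$.
\end{prop}

\begin{proof}
Let $Q\in\Sigma$ satisfy $K_Q\neq K$, and fix an identification $\HH(Q)=K$. Choose a basis $e_1,\ldots,e_d$ of the finite dimensional $K_Q$-vector space $\Hom_{\Ab}(G,Q)$. The morphism $(e_1,\ldots,e_d)\colon G\to Q^{\oplus d}$ is an epimorphism. Otherwise its cokernel would have a non-zero map to $Q$, giving a linear relation among the $e_a$. Since $\HH$ is exact, there are elements
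\[
w_1,\ldots,w_d\in\HH(G)=\kh^0(\F(G))_\eta
\qquad\text{with}\qquad \HH(e_a)(w_b)=\delta_{ab}.
\]
Put $t_a=\HH(e_a)(u)\in K$.

Choose a dense open subset $U_Q\subseteq Y$, disjoint from the support of $D$, on which the $t_a$ are regular and the $w_a$ extend to sections of $\kh^0(\F(G))$. The field $K_Q$ is finitely generated over $\kk$. After shrinking $U_Q$, the inclusion $K_Q\subset K$ is induced by a flat morphism $\pi_Q\colon U_Q\to V_Q$ to a smooth variety. We can arrange that $\pi_Q$ either has positive relative dimension or is finite of degree greater than $1$.

Now take the $y_i$ in the intersection of the finitely many $U_Q$, with pairwise distinct images under each $\pi_Q$ which is finite. A finite set $Z$ of these points then contains no non-empty fibre of any $\pi_Q$.

Let $A$ be a lift of a globally generated sheaf $B=\ki_Z(m)$, with $Z$ as in the statement. Suppose that its type $Q\in\Sigma$ has $K_Q\neq K$. Choose an isomorphism $\iota\colon A\to Q$ in $\Ab$. Then $\HH(\iota)$ is multiplication by some $\psi\in K^*$. For $s\in H^0(Y,B)$, write
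\[
\iota\circ f_s=\sum_a\varphi_a(s)\,e_a,\qquad\varphi_a(s)\in K_Q.
\]
Apply $\HH$ and evaluate at $w_a$ and at $u$. Using \eqref{eq:fs}, we get
\[
\varphi_a(s)=\psi\cdot\HH(f_s)(w_a),\qquad \psi s=\sum_a t_a\,\varphi_a(s).
\]
The map $\HH(f_s)$ is the generic stalk of a morphism of sheaves $\kh^0(\F(G))\to B$. So the first equality shows that each $\varphi_a(s)$ is a section of $\psi B$ over $U_Q$. The second shows that these sections generate $\psi B|_{U_Q}=\psi\ki_Z|_{U_Q}$. This contradicts Lemma \ref{lem:ideal}.
\end{proof}

\subsection{Lifting morphisms}

Proposition \ref{prop:field} provides morphisms in the quotient $\Ab$. To pass from these to morphisms in $\T$ we count dimensions.

\begin{lem}\label{lem:growth}
Fix a finite set $Z$ of closed points and an object $P\in\B$. The space of morphisms $g\colon P\to\ki_Z(m)$ with $\gamma(g)=0$ has dimension $O(m^{n-1})$ as $m\to\infty$.
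\end{lem}

\begin{proof}
As $P$ is a quotient of a representable object, we may assume $P\in\Db(Y)$. Since $\ki_Z(m)$ is torsion free, $\gamma(g)=0$ implies $\kh^0(g)=0$. By the spectral sequence of the canonical filtration of $P$, the dimension in question is then at most
\[
\sum_{j\geq1}\dim\Ext^j(\kh^j(P),\ki_Z(m)).
\]
For $m\gg0$, the $j$-th term equals $h^0(\mathcal{E}xt^j(\kh^j(P),\ki_Z)(m))$. Each of these finitely many $\mathcal{E}xt$ sheaves vanishes at $\eta$, so its Hilbert polynomial has degree at most $n-1$.
\end{proof}

\begin{lem}\label{lem:factor}
Fix a finite set $Z$ of closed points and a type $Q$. Assume that $\ki_Z(m)$ has a lift $A_m$ of type $Q$ for all $m$ in an infinite set $M$ of positive integers. Then, for every negligible $P\in\B$, the object $Q$ is not a composition factor of $\LL(P)$ in $\Ab$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of functions $M\to\ZZ$ modulo those which are $O(m^{n-1})$. It is torsion free. For $S\in\A$, let $\delta(S)\in\Gamma$ be the class of
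\[
m\longmapsto\dim\Hom_\A(S,A_m).
\]
Since the $A_m$ are injective in $\A$, the function $\delta$ is additive on short exact sequences.

Suppose that $\Hom_{\Ab}(S,Q)=0$. Then $\HH$ kills every morphism $S\to A_m$. The faithful functor $\F$ therefore embeds $\Hom_\A(S,A_m)$ in the space of morphisms $\F(S)\to\ki_Z(m)$ killed by $\gamma$. By Lemma \ref{lem:growth}, $\delta(S)=0$.

In particular $\delta$ vanishes on $\ker\HH$. By the exact sequence
\[
K_0(\ker\HH)\longrightarrow K_0(\A)\longrightarrow K_0(\Ab)\longrightarrow0,
\]
it descends to $K_0(\Ab)$. There it vanishes on all simple objects not isomorphic to $Q$. Denoting by $[S:Q]$ the Jordan--H\"older multiplicity in $\Ab$, we obtain
\[
\delta(S)=[S:Q]\,\delta(Q).
\]
Now $\Hom(G,A_m)=H^0(Y,\ki_Z(m))$ has dimension of order $m^n$, so $\delta(Q)\neq0$. On the other hand, if $P$ is negligible, then $\Hom_\A(\LL(P),A_m)=\Hom_\B(P,\ki_Z(m))$ has dimension $O(m^{n-1})$, by Lemma \ref{lem:growth}. Hence $[\LL(P):Q]=0$.
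\end{proof}

\begin{prop}\label{prop:full}
Let $Q$ be a type such that $K_Q=K$ and $Q$ is not a composition factor of $\LL(P)$ for any negligible $P$. Let $A$ and $A'$ be lifts of type $Q$ of $B=\ki_Z(m)$ and $B'=\ki_{Z'}(m')$, where $Z$ and $Z'$ may be empty. Then
\[
\F\colon\Hom_\T(A,A')\longrightarrow\Hom(B,B')
\]
is bijective.
\end{prop}

\begin{proof}
Let $v\colon B\to\F\LL(B)$ be the unit. We first show that a morphism $g\colon\LL(B)\to A'$ of $\Ab$ with $\HH(g)\circ\gamma(v)=0$ is zero.

If $g\neq0$, it is an epimorphism in $\Ab$. Its kernel is represented by a subobject $S\subseteq\LL(B)$ in $\A$, and $C=\LL(B)/S$ is isomorphic to $Q$ in $\Ab$. Let $q\colon\LL(B)\to C$ be the projection. Its adjoint $\F(q)\circ v\colon B\to\F(C)$ is killed by $\gamma$, so the image $P$ of this adjoint is negligible. By adjunction, $q$ factors as
\[
\LL(B)\longrightarrow\LL(P)\longrightarrow C.
\]
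Thus $C$ is a quotient of $\LL(P)$, against the hypothesis on $Q$.

Now let $s\colon B\to B'$ be a morphism, and let $f\colon\LL(B)\to A'$ be its adjoint. Since $A\iso A'$ in $\Ab$ and $K_Q=K$, there is a morphism $t\colon A\to A'$ in $\Ab$ with $\HH(t)=\gamma(s)$. Let $\varepsilon\colon\LL(B)\to A$ be the counit. Then
\[
\HH(f-t\circ\varepsilon)\circ\gamma(v)=\gamma(s)-\HH(t)=0,
\]
so $f=t\circ\varepsilon$ in $\Ab$. By Lemma \ref{lem:split}, $\varepsilon$ has a section $\sigma$ in $\T$. The morphism $f\circ\sigma\colon A\to A'$ of $\T$ becomes equal to $t$ in $\Ab$. Hence $\F(f\circ\sigma)$ and $s$ agree at $\eta$, and they are equal because $B'$ is torsion free. This proves surjectivity, and injectivity holds by assumption.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cat}}

Proposition \ref{prop:field} says nothing about lifts of line bundles, and different ideal sheaves may have lifts of different types. We get around both points with the argument which deduces Schur's colouring theorem from Ramsey's.

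Choose $N$ such that every colouring of the edges of the complete graph on $\{0,\ldots,N\}$ by elements of $\Sigma$ has a monochromatic triangle. With the points of Proposition \ref{prop:field}, put
\[
Z_{ij}=\{y_{i+1},\ldots,y_j\}\qquad(0\leq i<j\leq N).
\]
For every large $m$, all the sheaves $\ki_{Z_{ij}}(m)$ are globally generated and have lifts $A^{ij}_m$. Colour the edge $ij$ by the type of $A^{ij}_m$. There are only finitely many triangles and colours. So we can find $i<j<l$, a type $Q$ and an infinite set $M$ of positive integers such that
\[
A^{ij}_m,\quad A^{jl}_m,\quad A^{il}_m
\]
all have type $Q$ for every $m\in M$. By Proposition \ref{prop:field} and Lemma \ref{lem:factor}, this type satisfies the hypotheses of Proposition \ref{prop:full}.

Since $Z_{il}$ is the disjoint union of $Z_{ij}$ and $Z_{jl}$, there is an exact sequence
\[
0\longrightarrow\ki_{Z_{il}}(m)\longrightarrow\ki_{Z_{ij}}(m)\oplus\ki_{Z_{jl}}(m)\longrightarrow\ko(m)\longrightarrow0.
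\]
For $m\in M$, Proposition \ref{prop:full} lifts its first map to a morphism $A^{il}_m\to A^{ij}_m\oplus A^{jl}_m$ in $\T$. The cone $A_m$ of this morphism is a lift of $\ko(m)$. The functor $\HH$ sends the induced map $A^{ij}_m\to A_m$ to an isomorphism, so $A_m$ again has type $Q$.

A second application of Proposition \ref{prop:full} shows that $\F$ is bijective on $\Hom(A_m,A_{m'})$ for all $m,m'\in M$. We conclude by Proposition \ref{prop:crit}.\qed

\section{The geometric case}\label{sec:geo}

We begin by relating conditions (3) and (4) of Theorem \ref{thm:geo}.

\begin{lem}\label{lem:inj}
Let $\F\colon\T_1\to\T_2$ be an exact functor, and assume that all spaces $\Hom^*$ in $\T_1$ have finite dimension. If $\F$ is injective on isomorphism classes, then it is faithful.
\end{lem}

\begin{proof}
Let $f\colon A\to A'$ satisfy $\F(f)=0$, and let $C$ be its cone. Then $\F(C)\iso\F(A'\oplus A[1])$, so $C\iso A'\oplus A[1]$. If $r$ is the rank of $f_*\colon\Hom^*(A,A)\to\Hom^*(A,A')$, the long exact sequence gives
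\[
\dim\Hom^*(A,C)=\dim\Hom^*(A,A')+\dim\Hom^*(A,A)-2r.
\]
Hence $r=0$, and $f=f_*(\mathrm{id}_A)=0$.
\end{proof}

\begin{remark}
Let $Y$ and $\T$ be as in Theorem \ref{thm:cat}, with finite dimensional spaces $\Hom^*$ in $\T$. Then every exact functor $\F\colon\T\to\Db(Y)$ which is bijective on isomorphism classes is an equivalence. Indeed, the theorem applies by Lemma \ref{lem:inj}. Each object of $\lort\PP$ has the same image as an object of $\PP$, so $\lort\PP=0$.
\end{remark}

It remains to treat targets of dimension at most one. The next lemma uses the ghost argument of Olander \cite{Ol}.

\begin{lem}\label{lem:dim}
Let $\F\colon\Db(X)\to\Db(Y)$ be a faithful exact functor, where $X$ and $Y$ are smooth projective varieties and $n=\dim Y\leq1$. Then $\dim X\leq n$.
\end{lem}

\begin{proof}
There is an object $E$ from which every object of $\Db(Y)$ is obtained using sums, shifts, summands and at most $n$ cones. This is clear for a point and for $\mathbb P^1$, and it is proved in \cite{Or2} for the other curves. By the ghost lemma \cite[Lemma 4.11]{Ro}, a composition of $n+1$ morphisms, each killed by $\Hom^*(E,-)$, is zero.

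Let $\LL$ be the left adjoint of $\F$. Near a general closed point $x\in X$, the complex $\LL(E)$ is a direct sum of shifts of free sheaves. Thus every $\partial\in\Ext^1(\ko_x,\ko_x)$ is killed by $\Hom^*(\LL(E),-)$, and so $\F(\partial)$ is killed by $\Hom^*(E,-)$. By faithfulness, any product of $n+1$ such classes $\partial$ vanishes. As $\Ext^*(\ko_x,\ko_x)$ is an exterior algebra on $\dim X$ generators, we get $\dim X\leq n$.
\end{proof}

\begin{prop}\label{prop:curves}
Let $X$ and $Y$ be smooth projective curves. A faithful and essentially surjective exact functor $\F\colon\Db(X)\to\Db(Y)$ is an equivalence.
\end{prop}

\begin{proof}
An object of $\Db(X)$ with endomorphism ring $\kk$ is a shift of either a skyscraper sheaf $\ko_x$ or a simple vector bundle. For each closed point $y\in Y$, choose a lift $E_y$ of $\ko_y$. By faithfulness,
\[
\End(E_y)=\kk,\qquad\dim\Ext^1(E_y,E_y)\leq1,\qquad\Hom^*(E_y,E_{y'})=0\ \text{ for }y\neq y'.
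\]

We may assume that all the $E_y$ are shifts of skyscraper sheaves. To see this, let $g$ be the genus of $X$. If $g\geq2$, a simple bundle of rank $r$ has $1+r^2(g-1)\geq2$ independent self-extensions, so it cannot occur. If $g=0$, a simple bundle is a line bundle, and no line bundle or skyscraper sheaf is orthogonal to it on both sides. If $g=1$, autoequivalences realize the action of $\mathrm{SL}_2(\ZZ)$ on rank and degree \cite{Mu}. After composing $\F$ with one of them, some $E_y$ has rank zero. Orthogonality then excludes bundles for all other $y$.

Fix an ample line bundle $\ko(1)$ on $Y$, and let $A_m$ be a lift of $\ko(m)$. The dimension of $\Hom^*(\LL(\ko_Y),A_m)=H^*(Y,\ko(m))$ tends to infinity with $m$, whereas that of $\Hom^*(\LL(\ko_Y),\ko_x)$ is bounded independently of $x$. Since $\End(A_m)=\kk$, there is $m_0>0$ such that $A_m$ is a shift of a vector bundle for all $m\geq m_0$.

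For such $m$, the space $\Hom^*(A_m,E_y)$ is non-zero. So $\F$ maps it isomorphically onto the one-dimensional space $\Hom^*(\ko(m),\ko_y)$. Using Lemma \ref{lem:split}, write $\LL(\ko(m))=A_m\oplus N_m$, with the counit as first projection. By adjunction, $\Hom^*(N_m,E_y)=0$ for all $y$.

Let $m,m'\geq m_0$ and let $s\colon\ko(m)\to\ko(m')$ be a morphism, with adjoint $f\colon A_m\oplus N_m\to A_{m'}$. The adjoint $f'$ of $s'=s-\F(f|_{A_m})$ factors through $N_m$. For each $y$, choose a non-zero morphism $h\colon A_{m'}\to E_y$. Then $h\circ f'=0$, so $\F(h)\circ s'=0$. Thus $s'$ vanishes at every $y$, and $s=\F(f|_{A_m})$.

Proposition \ref{prop:crit} now applies. Since $\Db(X)$ is indecomposable \cite[Example 3.2]{Br}, the functor $\F$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Condition (1) implies all the others. Condition (2) implies (3) by \cite[Thm.\ 1.2]{COS}, as $\F\neq0$, and (4) implies (3) by Lemma \ref{lem:inj}. Assume (3).

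The category $\Db(X)$ is idempotent complete and indecomposable, and it has a strong generator \cite{BB}. So Theorem \ref{thm:cat} gives (1) if $\dim Y\geq2$.

If $Y$ is a curve, $\Db(Y)$ has infinitely many indecomposable objects up to shift, so essential surjectivity prevents $X$ from being a point. Then $X$ is a curve by Lemma \ref{lem:dim}, and Proposition \ref{prop:curves} applies.

If $Y$ is a point, so is $X$, by Lemma \ref{lem:dim}. Essential surjectivity forces $\F(\kk)$ to be a shift of $\kk$, and $\F$ is an equivalence.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section the characteristic of $\kk$ is different from $2$. We first show that the restriction on the dimension in Theorem \ref{thm:cat} cannot be removed, even for essentially surjective functors.

\begin{example}
Let $Y=\mathbb P^1$, with coordinate $t$. Put $\T_1=\Db(Y)$ and
\[
\F_1(E)=E\oplus(E\otimes^{\mathbf L}\ko_0).
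\]
Let $\T_2$ be the bounded derived category of coherent sheaves on $Y$ which are equivariant for $t\mapsto-t$, and let $\F_2$ be the forgetful functor. Both functors are faithful. Both categories are idempotent complete with a strong generator; for $\T_2$ this holds because every object is a summand of an induced one.

The image of $\F_1$ contains all torsion sheaves supported away from $0$. That of $\F_2$ contains all line bundles and all torsion sheaves supported at $0$. So the faithful functor
\[
\F=\F_1\oplus\F_2\colon\T_1\oplus\T_2\longrightarrow\Db(Y)
\]
is essentially surjective. An orthogonal summand on which $\F$ is an equivalence would be indecomposable, hence contained in $\T_1$ or in $\T_2$. This is impossible, since $\F_1$ misses $\ko_Y$ and $\F_2$ misses the skyscraper sheaf at $t=1$.
\end{example}

Some finiteness condition on the source is also necessary.

\begin{example}
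Let $\dim Y\geq2$, and let $\T$ be the orthogonal sum of copies of $\Db(\operatorname{Spec}\kk)$, one for each isomorphism class of non-zero objects $B\in\Db(Y)$. On the copy indexed by $B$, put $\F(V)=V\otimes_\kk B$. This functor is exact, faithful and essentially surjective. All distinguished triangles of $\T$ are sums of split ones, so no triangulated subcategory of $\T$ is equivalent to $\Db(Y)$.
\end{example}

For full exact functors, faithfulness is equivalent to killing no non-zero object \cite[Lemma 2.1]{COS}. This weaker condition is not enough in Theorem \ref{thm:geo}.

\begin{example}
Let $X=Y\times\mathbb P^1$, with projections $p$ and $q$, and put
\[
\F(E)=\mathbf Rp_*E\oplus\mathbf Rp_*(E\otimes q^*\ko(-1)).
\]
Then $\F(p^*B)\iso B$ for all $B\in\Db(Y)$. As $p^*\Db(Y)$ and $p^*\Db(Y)\otimes q^*\ko(1)$ generate $\Db(X)$, the functor $\F$ kills no non-zero object. It is not an equivalence, since it sends the indecomposable object $q^*\ko(1)$ to $\ko_Y^{\oplus3}$.
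\end{example}

Finally, the ideal sheaves in Theorem \ref{thm:cat} cannot be replaced by either of the two usual spanning classes.

\begin{example}
Let $\pi\colon Y\to\mathbb P^3$ be the projection of a smooth quadric threefold from a point outside it. Then $\pi^*$ is faithful and its image contains all line bundles on $Y$. Next, let $\rho\colon X\to Y'$ be a connected \'etale double cover of a smooth projective variety of dimension at least $2$. Then $\rho_*$ is faithful, because the identity is a direct summand of $\rho^*\rho_*$, and its image contains all skyscraper sheaves. Neither $\pi^*$ nor $\rho_*$ is an equivalence.
\end{example}

\end{document}
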